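\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\nob}{\pi_{\mathrm{NOB}}}
\newcommand{\Qbar}{\overline{Q}}

\title{Queuing with future information, by counting wasted service}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs reach a server of rate $1-p$ at rate $\lambda\in(1-p,1)$, and may be turned away at a long-run rate of at most $p$. Spencer, Sudan and Xu proved that, as $\lambda\to1$, the best average queue length grows like $\log_{1/(1-p)}\frac1{1-\lambda}$ if the future is hidden, and tends to $(1-p)/p$ if the future is known, even only over a window of length $O(\log\frac1{1-\lambda})$.

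We give short proofs of these theorems in full. The main step is a one-line inequality, valid for every policy: the queue length is at least the largest fall of the net input during the next $k$ events, minus the service wasted during those events. The proofs need no greedy deletion rule, conditioned random walk or Markov decision theory. They also give an explicit window length, and locate the online optimum up to a bounded additive error.
\end{abstract}

\section{Introduction}

\subsection{Short queue, busy server}
A server that must almost never idle needs a reserve of jobs to carry it through lulls in the arrivals. A decision maker who cannot see the lulls coming has to hold a large reserve at all times. One who can see them may hold just the jobs that the coming lull will use up.

\emph{Is this all there is to the value of future information in admissions control?} For the model of Spencer, Sudan and Xu \cite{SSX}, we show that it is. Once written as an inequality, the remark above proves the hardest part of their theorem.

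\subsection{Admissions control viewed as a budget for waste}
In this model jobs arrive at rate $\lambda$, service is offered at rate $1-p$, and arriving jobs may be deleted at rate at most $p$. Jobs are therefore admitted at rate at least $\lambda-p$. If the queue is stable, service can go unused at rate at most
\[
(1-p)-(\lambda-p)=1-\lambda.
\]
Our lower bounds use the deletion constraint only through this budget. Its advantage is that it vanishes in heavy traffic, while the deletion rate does not. We never have to ask which jobs a policy deletes.

\subsection{Overview of main contributions}
The main theorem of \cite{SSX} says that the \emph{no-job-left-behind} policy attains the optimal heavy-traffic queue length $(1-p)/p$, and still does so with a logarithmic window (Theorems~\ref{t:off} and~\ref{t:look} below). We prove it, together with the online benchmark (Theorem~\ref{t:on}). Each of the four parts of the original argument is replaced.

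\begin{enumerate}
\item \emph{Offline lower bound.} The proof in \cite{SSX} shows that a greedy rule is optimal over finite horizons, compares its deletions with those of the policy, and controls the difference by order statistics of excursion areas. We average the inequality \eqref{e:key}.
\item \emph{Performance of the policy.} There, the law of the queue is derived from conditioned random walks and a renewal--reward calculation. We identify the queue with the distance from the net input to its future minimum, and apply gambler's ruin.
\item \emph{Finite lookahead.} There, an auxiliary policy is analyzed over regeneration epochs. We bound one first-passage probability, at the single value $\lambda=1$.
\item \emph{Online lower bound.} There, a structure theorem for constrained Markov decision problems \cite{BR} is combined with a truncation argument. We count level crossings.
\end{enumerate}

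\subsection{Related work}
The model, the policies and the three theorems are due to \cite{SSX}; see \cite{WX} for a survey. No result of \cite{SSX} is used in our proofs.

The closest work in method is that of Xu \cite{Xu}, who proved that a logarithmic window is necessary for bounded delay. The idea of deriving a lower bound in this model from the scarcity of server idling appears there. It is applied to short windows, through stationary policies and rare excursions of the input. We apply it path by path to policies that see the whole future, and obtain the sharp constant.

The closest work on offline optimality is that of Ata and Peng \cite{AP}. In a callback model with a holding cost and a penalty per diverted customer, they prove that a lookahead rule is pathwise optimal, with window equal to the ratio of penalty to holding cost. Our parameter $k$ plays the role of that ratio. Xu and Chan \cite{XC} develop finite-window diversion policies for emergency departments; to our recollection, expressing the diversion rate through a busy-period distribution, as in \eqref{e:feas}, also occurs there. Bray \cite{Bray} studies lookahead in loss networks.

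Several ingredients are classical. Lemma~\ref{l:draw} is Loynes' formula \cite{Loynes} read backward in time. It is implicit in the backward scan of \cite[Section 4.2]{SSX}, and we claim no novelty for it. Level crossing and the Chernoff bound are standard. What we have not found elsewhere is the proof of offline optimality by \eqref{e:key}.

\subsection{Organization of the paper}
Section~\ref{s:model} sets up the model and Section~\ref{s:results} states the theorems. Section~\ref{s:interp} proves two sample-path lemmas. Sections~\ref{s:on}--\ref{s:look} treat online, offline and finite-lookahead policies in turn; a reader interested only in the main theorem can skip Section~\ref{s:on}. Section~\ref{s:end} concludes. The appendix records two by-products, on which nothing else depends.

\section{Model and setup}\label{s:model}

\subsection{Notation}
Fix $p\in(0,1)$, let $\lambda\in(1-p,1)$, and put
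\[
\mu=1-p,\qquad \theta=\frac\lambda\mu>1,\qquad
a=\frac{\lambda}{\lambda+\mu},\qquad b=\frac{\mu}{\lambda+\mu},\qquad
\varepsilon=\frac{1-\lambda}{\lambda+\mu}.
\]
Besides the basic theory of Poisson processes and finite Markov chains, we use three textbook facts \cite{Durrett}.
\begin{itemize}
\item \emph{Gambler's ruin.} A walk with i.i.d.\ steps $+1$ and $-1$, of probabilities $a>b$, ever falls $i\ge0$ levels below its start with probability $(b/a)^i$.
\item \emph{Ergodic theorem.} If $Z_1,Z_2,\dots$ are i.i.d.\ and $Y_n=f(Z_n,Z_{n+1},\dots)$ is integrable, then $\frac1N\sum_{n\le N}Y_n\to\E Y_1$ a.s.
\item \emph{Martingale strong law.} A martingale with uniformly bounded increments is $o(n)$ a.s.
\end{itemize}

\subsection{System dynamics}
Arrivals and service tokens form independent Poisson processes $A$ and $S$, of rates $\lambda$ and $\mu$. The \emph{net input} is $X(t)=A(t)-S(t)$. Let $T_n$ be the time of the $n$th event, called \emph{slot} $n$, with $T_0=0$. Write $X[n]=X(T_n)$ and $\xi_n=X[n]-X[n-1]$. The pairs $(\xi_n,T_n-T_{n-1})$ are i.i.d., with $\Pb(\xi_n=1)=a$ and $\Pb(\xi_n=-1)=b$. In particular, $X[n]/n\to a-b>0$ a.s.

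If the arrivals in a set $M$ of slots are deleted, the queue length is
\begin{equation}\label{e:rec}
Q[0]=0,\qquad Q[n]=\max\bigl\{0,\;Q[n-1]+\xi_n-\ind(n\in M)\bigr\}.
\end{equation}
By induction, enlarging $M$ can only lower $Q$. A token that finds the queue empty is \emph{wasted}. Let $I[n]$ and $J[n]$ count the deletions and the wasted tokens in slots $1,\dots,n$. Then
\begin{equation}\label{e:bal}
Q[n]=X[n]-I[n]+J[n].
\end{equation}

In \cite{SSX}, deletions are applied one at a time to the uncontrolled queue $Q^0$, each lowering the current path by one until that path next reaches zero. Changing one increment in \eqref{e:rec} from $1$ to $0$ has exactly this effect, so the two descriptions agree.

\subsection{Deletion policies}
Let $\mathcal F_t$ be generated by $A$ and $S$ up to time $t$, together with an independent random seed.

\begin{definition}[Policies with lookahead $w$]
For $w\in[0,\infty]$, a policy in $\Pi_w$ is a random set $M$ of arrival slots such that $\{n\in M\}\in\mathcal F_{T_n+w}$ for all $n$, and which is \emph{feasible}:
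\[
\limsup_{n\to\infty}\frac{I[n]}n\le\frac p{\lambda+\mu}\qquad\text{a.s.}
\]
Policies in $\Pi_0$ are \emph{online}, and those in $\Pi_\infty$ are \emph{offline}.
\end{definition}

Policies in \cite{SSX} observe only $Q^0$. Our lower bounds cover them a fortiori, and the policies of Section~\ref{s:results} need only $Q^0$.

\subsection{Performance measure}
For a policy $\pi$ with queue length process $Q$, set
\[
\Qbar=\limsup_{N\to\infty}\frac1N\sum_{n=1}^NQ[n],\qquad
C(p,\lambda,\pi)=\E\,\Qbar,\qquad
C^*_{\Pi_w}(p,\lambda)=\inf_{\pi\in\Pi_w}C(p,\lambda,\pi).
\]

\section{Summary of main results}\label{s:results}
The theorems are numbered as in \cite{SSX}. The additive bound in Theorem~\ref{t:on} and the explicit constant in Theorem~\ref{t:look} sharpen the statements given there.

\subsection{Optimal delay for online policies}
The \emph{threshold policy} $\pi^L_{\mathrm{th}}$ deletes exactly those arrivals that find at least $L$ jobs in the queue.

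\begin{theorem}[Online policies]\label{t:on}
Let $L=\lceil\log_\theta\frac p{1-\lambda}\rceil$. For every $\lambda\in(1-p,1)$, the policy $\pi^L_{\mathrm{th}}$ is feasible and
\begin{equation}\label{e:on}
L-\frac{p\lambda^2}{\mu(\lambda-\mu)^2}\le C^*_{\Pi_0}(p,\lambda)\le C(p,\lambda,\pi^L_{\mathrm{th}})\le L.
\end{equation}
In particular, $C(p,\lambda,\pi^L_{\mathrm{th}})\sim C^*_{\Pi_0}(p,\lambda)\sim\log_{1/(1-p)}\frac1{1-\lambda}$ as $\lambda\to1$.
\end{theorem}
\begin{proof} See Section~\ref{s:on}. \end{proof}

\subsection{Optimal delay for offline policies}
\begin{definition}[No-job-left-behind policies]
The policies $\nob$ and $\nob^w$ delete, respectively, the arrivals in
\begin{align*}
\Psi&=\{n\ge1: X[j]>X[n-1]\text{ for all }j\ge n\},\\
\Psi^w&=\{n\ge1: X(t)>X[n-1]\text{ for all }t\in[T_n,T_n+w]\}.
\end{align*}
\end{definition}
These sets are defined in \cite{SSX} with $Q^0$ in place of $X$. They are the same sets, because after an arrival $Q^0$ moves exactly as $X$ does until it returns to its level before that arrival.

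\begin{theorem}[Offline policies]\label{t:off}
For every $\lambda\in(1-p,1)$, the policy $\nob$ is feasible and
\begin{equation}\label{e:cost}
C(p,\lambda,\nob)=\frac{1-p}{\lambda-(1-p)}.
\end{equation}
Moreover,
\[
\lim_{\lambda\to1}C(p,\lambda,\nob)=\lim_{\lambda\to1}C^*_{\Pi_\infty}(p,\lambda)=\frac{1-p}p.
\]
\end{theorem}
\begin{proof} See Section~\ref{s:off}. \end{proof}

\subsection{Policies with a finite lookahead window}
\begin{theorem}[Finite lookahead]\label{t:look}
Let
\[
w(\lambda)=\frac{2}{(1-\sqrt{1-p}\,)^2}\,\log\frac1{1-\lambda}.
\]
For every $\lambda\in(1-p,1)$, the policy $\nob^{w(\lambda)}$ is feasible and $C(p,\lambda,\nob^{w(\lambda)})\le C(p,\lambda,\nob)$. Consequently,
\[
\lim_{\lambda\to1}C^*_{\Pi_{w(\lambda)}}(p,\lambda)=\lim_{\lambda\to1}C^*_{\Pi_\infty}(p,\lambda)=\frac{1-p}p.
\]
\end{theorem}
\begin{proof} See Section~\ref{s:look}. \end{proof}

\section{Interpretations of feasibility and of $\nob$}\label{s:interp}

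\subsection{Feasibility as a bound on waste}
\begin{lemma}\label{l:waste}
Under any feasible policy, $\limsup_n J[n]/n\le\varepsilon$ almost surely on $\{\Qbar<\infty\}$.
\end{lemma}
\begin{proof}
The queue starts at $0$ and rises by unit steps, so by slot $n$ it has taken each of the values $1,\dots,Q[n]$. On $\{\Qbar<\infty\}$ this gives $Q[n]^2/2\le\sum_{j\le n}Q[j]=O(n)$, and hence $Q[n]=o(n)$. By \eqref{e:bal},
\[
\limsup_n\frac{J[n]}n=\limsup_n\frac{I[n]-X[n]}n\le\frac{p-(\lambda-\mu)}{\lambda+\mu}=\varepsilon.\qedhere
\]
\end{proof}

\subsection{The queue under $\nob$ as a future fall}
The largest fall of the net input after slot $n$, within $k$ slots or at any time, is
\[
R_k[n]=\max_{0\le j\le k}\bigl(X[n]-X[n+j]\bigr),\qquad
R[n]=\max_{j\ge0}\bigl(X[n]-X[n+j]\bigr).
\]
Since $X[n]\to\infty$, the second maximum exists almost surely.

\begin{lemma}\label{l:draw}
Under $\nob$, almost surely $Q[n]=R[n]$ for all large $n$.
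\end{lemma}
\begin{proof}
Let $F[n]=\min_{j\ge n}X[j]$, so that $R=X-F$ and $F[n-1]=\min\{X[n-1],F[n]\}$. If $n\in\Psi$, then $F[n]=X[n-1]+1$. Otherwise $F[n]\le X[n-1]$. Thus $F[n]-F[n-1]=\ind(n\in\Psi)$, that is,
\[
R[n]=R[n-1]+\xi_n-\ind(n\in\Psi).
\]
Being nonnegative, $R$ obeys the same recursion \eqref{e:rec} as $Q$, started from $R[0]\ge0$. Hence $0\le Q\le R$. At a slot where $X$ attains its overall minimum we have $R=0$. The two processes meet there, and agree from then on.
\end{proof}

\section{Optimal online policies}\label{s:on}

\subsection{Feasibility of the threshold policy}
Under $\pi^L_{\mathrm{th}}$, the queue is a birth--death chain on $\{0,\dots,L\}$ with stationary probabilities proportional to $\theta^i$. Its average is at most $L$. Deletions are the arrivals in state $L$, so almost surely
\[
(\lambda+\mu)\lim_n\frac{I[n]}n=\lambda\,\frac{\theta^L(\theta-1)}{\theta^{L+1}-1}
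=\frac{\lambda-\mu}{1-\theta^{-L-1}}\le\frac{\lambda-\mu}{1-(1-\lambda)/p}=p.
\]

\subsection{Proof of Theorem~\ref{t:on}}
It remains to prove the first inequality in \eqref{e:on}. Fix a policy in $\Pi_0$. Let $N_i[n]$ count the slots $j\in\{1,\dots,n\}$ with $Q[j-1]=i$, and put $f_i=\limsup_nN_i[n]/n$.

Since the policy is online, $Q[j-1]$ is $\mathcal F_{T_{j-1}}$-measurable, while $\xi_j$ is independent of $\mathcal F_{T_{j-1}}$. So $\sum_{j\le n}\ind(Q[j-1]=i)\,(\ind(\xi_j=1)-a)$ is a martingale with bounded increments. Almost surely, therefore, the slots counted by $N_i[n]$ contain $aN_i[n]+o(n)$ arrivals and $bN_i[n]+o(n)$ tokens.

Work on $\{\Qbar<\infty\}$. Every token in state $0$ is wasted, so Lemma~\ref{l:waste} gives $bf_0\le\varepsilon$. The queue cannot have moved from $i+1$ to $i$ more often than from $i$ to $i+1$, so $bf_{i+1}\le af_i$. Hence $f_i\le\theta^i(1-\lambda)/\mu$. As $\theta^{L-1}\le p/(1-\lambda)$, we get $f_{L-j}\le(p/\mu)\theta^{1-j}$ for $1\le j\le L$. Averaging the inequality $Q\ge L-\sum_{j=1}^Lj\,\ind(Q=L-j)$ now yields
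\[
\Qbar\ge L-\sum_{j=1}^Ljf_{L-j}\ge L-\frac p\mu\sum_{j\ge1}j\theta^{1-j}=L-\frac{p\lambda^2}{\mu(\lambda-\mu)^2}.
\]
The final bound is trivial on $\{\Qbar=\infty\}$, so \eqref{e:on} follows by taking expectations. As $\lambda\to1$, the subtracted term tends to $1/(p\mu)$, while $L\sim\log_{1/\mu}\frac1{1-\lambda}$. \qed

\section{Optimal offline policies}\label{s:off}

\subsection{Performance of the no-job-left-behind policy}\label{s:perf}
By the ergodic theorem and gambler's ruin, under $\nob$ we have almost surely
\[
\lim_n\frac{I[n]}n=\Pb(1\in\Psi)=a\Bigl(1-\frac ba\Bigr)=\frac{\lambda-\mu}{\lambda+\mu}<\frac p{\lambda+\mu}.
\]
So $\nob$ is feasible. The same two facts and Lemma~\ref{l:draw} give, almost surely,
\begin{equation}\label{e:mean}
\Qbar=\E R[0]=\sum_{i\ge1}\Pb(R[0]\ge i)=\sum_{i\ge1}\Bigl(\frac\mu\lambda\Bigr)^i=\frac\mu{\lambda-\mu}.
\end{equation}

\subsection{A lower bound for every policy}
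Let $r_k(\lambda)=\E R_k[0]$.

\begin{proposition}\label{p:low}
For every integer $k\ge0$, we have $C^*_{\Pi_\infty}(p,\lambda)\ge r_k(\lambda)-k\varepsilon$.
\end{proposition}
\begin{proof}
Fix a feasible policy. Since $I$ and $J$ are nondecreasing, \eqref{e:bal} gives, for $0\le j\le k$,
\[
0\le Q[n+j]\le Q[n]+\bigl(X[n+j]-X[n]\bigr)+\bigl(J[n+k]-J[n]\bigr).
\]
Choosing the best $j$, we obtain
\begin{equation}\label{e:key}
\boxed{\,Q[n]\ge R_k[n]-\bigl(J[n+k]-J[n]\bigr).\,}
\end{equation}
Sum over $n=1,\dots,N$. Each wasted token is counted at most $k$ times, so
\[
\frac1N\sum_{n=1}^NQ[n]\ge\frac1N\sum_{n=1}^NR_k[n]-k\,\frac{J[N+k]}N.
\]
By the ergodic theorem and Lemma~\ref{l:waste}, $\Qbar\ge r_k(\lambda)-k\varepsilon$ almost surely on $\{\Qbar<\infty\}$. The same holds trivially on the complement. Take expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{t:off}}
Feasibility and \eqref{e:cost} were shown in Section~\ref{s:perf}. They give $\limsup_{\lambda\to1}C^*_{\Pi_\infty}(p,\lambda)\le\mu/p$.

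The walk $X$ is also defined for $\lambda=1$. For fixed $k$, the quantity $r_k(\lambda)$ depends on $k$ steps of the walk, so it is a polynomial in $a$ and is continuous at $\lambda=1$. Since $\varepsilon\to0$, Proposition~\ref{p:low} gives
\[
\liminf_{\lambda\to1}C^*_{\Pi_\infty}(p,\lambda)\ge r_k(1).
\]
As $k\to\infty$, monotone convergence and the sum in \eqref{e:mean} show that $r_k(1)\to\sum_{i\ge1}\mu^i=\mu/p$. \qed

\section{Policies with a finite lookahead}\label{s:look}

\subsection{Proof of Theorem~\ref{t:look}}
Write $w=w(\lambda)$. Let $\tau=\inf\{t:X(t)=-1\}$, and let $\Pb_\lambda$ denote the law of the input with arrival rate $\lambda$. A slot lies in $\Psi^w$ when it is an arrival and the input restarted from it has $\tau>w$. By the ergodic theorem, $I[n]/n\to a\,\Pb_\lambda(\tau>w)$ a.s. Feasibility therefore means that
\begin{equation}\label{e:feas}
\lambda\,\Pb_\lambda(\tau>w)\le p.
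\end{equation}

Adding independent arrivals at rate $1-\lambda$ can only delay $\tau$, so $\Pb_\lambda(\tau>w)\le\Pb_1(\tau>w)$. By gambler's ruin, $\Pb_1(\tau=\infty)=1-\mu=p$. On $\{\tau>w\}$ we have $X(w)\ge0$, and the conditional $\Pb_1$-probability of reaching $-1$ later is $\mu^{X(w)+1}\le\mu^{X(w)/2}$. The generating functions of the Poisson variables $A(w)$ and $S(w)$ then give
\[
\Pb_1(w<\tau<\infty)\le\E_1\,\mu^{X(w)/2}
=e^{w(\sqrt\mu-1)}\,e^{\mu w(1/\sqrt\mu-1)}
=e^{-(1-\sqrt\mu)^2w}=(1-\lambda)^2.
\]
Since $1-\lambda<p$,
\[
\lambda\,\Pb_\lambda(\tau>w)\le\lambda\bigl(p+p(1-\lambda)\bigr)=p\bigl(1-(1-\lambda)^2\bigr)\le p.
\]
This is \eqref{e:feas}, so $\nob^w\in\Pi_w$.

Finally, $\Psi^w\supset\Psi$, and more deletions give a lower queue. Hence
\[
C^*_{\Pi_\infty}(p,\lambda)\le C^*_{\Pi_w}(p,\lambda)\le C(p,\lambda,\nob^w)\le C(p,\lambda,\nob).
\]
By Theorem~\ref{t:off}, both ends tend to $(1-p)/p$. \qed

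\section{Concluding remarks and future work}\label{s:end}
Lemma~\ref{l:draw} and inequality \eqref{e:key} together explain the optimality of $\nob$. A policy that wastes no service must hold at least $R[n]$ jobs in slot $n$, and $\nob$ eventually holds exactly that many. The waste allowed by the constraint saves at most $k\varepsilon$ against the $k$-slot version of this requirement, which is negligible in heavy traffic.

Neither sample-path argument uses the Poisson assumption, so both are available for more general inputs. It would be interesting to find a counterpart of \eqref{e:key} when service requirements belong to the jobs, so that a policy can choose to delete large ones. We have also made no attempt to find the best constant in Theorem~\ref{t:look}.

\appendix
\section{Two by-products}

\subsection{The offline bound is exact}
Proposition~\ref{p:low} loses nothing, at any load. The matching policy below is of the type studied in \cite{AP}, and its analysis uses the stack interpretation of \cite{SSX}.

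\begin{proposition}
For every $\lambda\in(1-p,1)$, we have $C^*_{\Pi_\infty}(p,\lambda)=\max_{k\ge0}\{r_k(\lambda)-k\varepsilon\}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:low}, it suffices to attain the bound for one $k$. If $\lambda\le p$, delete every job and take $k=0$. Otherwise $\varepsilon<b$.

For an arrival in slot $n$, let $U_n=\inf\{j\ge1:X[n+j]=X[n]-1\}$, and put $u_j=\Pb(\xi_1=1,U_1=j)$. Sums below run over finite $j\ge1$. By gambler's ruin, $\sum_ju_j=b$. The difference $r_k-r_{k-1}$ is the probability that $X$ reaches a new strict minimum in slot $k$. A token in slot $k$ fails to produce one exactly when $k=n+U_n$ for some arrival $n$. That arrival is unique, since $n-1$ is the last earlier visit to level $X[k]$. Thus
\[
r_k-r_{k-1}=b-\sum_{j<k}u_j=\sum_{j\ge k}u_j,\qquad\text{and so}\qquad r_k=\sum_j\min(j,k)\,u_j.
\]

Choose $k\ge1$ and $y_j\in[0,1]$, with $y_j=0$ for $j<k$ and $y_j=1$ for $k<j\le\infty$, such that $\sum_jy_ju_j=\varepsilon$. Delete arrival $n$ with probability $y_{U_n}$, using independent coins. The deletion rate per slot is $a-b+\varepsilon=p/(\lambda+\mu)$, so this policy is feasible.

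The queue length does not depend on the order of service, so serve the newest job first. Slots $n+1,\dots,n+U_n$ contain more tokens than arrivals. An admitted job $n$ therefore leaves by slot $n+U_n$, and contributes at most $U_n$ to $\sum_jQ[j]$. By the ergodic theorem, $\Qbar\le\sum_jj(1-y_j)u_j=r_k-k\varepsilon$ a.s.
\end{proof}

\subsection{A logarithmic window is necessary}
The necessity of a logarithmic window was conjectured in \cite{SSX} and proved by Xu \cite{Xu}, who formulates the constraint and the cost through expectations. His mechanism, an unforeseen run of service that forces idling, combines with Lemma~\ref{l:waste} to give a short proof in the present formulation.

\begin{proposition}
For all finite $w\ge0$ and integers $m\ge1$,
\[
C^*_{\Pi_w}(p,\lambda)\ge m\bigl(1-\varepsilon b^{-2m-1}\bigr)-2w.
\]
\end{proposition}
\begin{proof}
Fix a policy in $\Pi_w$, and let
\[
G_n=\{Q[n]\le m,\ T_n+w\le T_{n+m}\},\qquad
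H_n=\{\xi_j=-1\text{ for }n+m<j\le n+3m+1\}.
\]
The event $G_n$ lies in $\mathcal F_{T_{n+m}}$. The event $H_n$ is independent of that $\sigma$-field and has probability $b^{2m+1}$. So the variables $\ind(G_n)(\ind(H_n)-b^{2m+1})$ are bounded martingale differences along each residue class of $n$ modulo $2m+1$. On $G_n\cap H_n$ we have $Q[n+m]\le2m$, and the token in slot $n+3m+1$ is wasted. Therefore, almost surely,
\[
J[N+3m+1]\ge b^{2m+1}\sum_{n\le N}\ind(G_n)-o(N).
\]
On $\{\Qbar<\infty\}$, Lemma~\ref{l:waste} bounds the upper density of the slots where $G_n$ holds by $\varepsilon b^{-2m-1}$. The slots with $T_{n+m}<T_n+w$ have density $\Pb(T_m<w)\le2w/m$, by Markov's inequality for the number of events in $[0,w]$. In all remaining slots $Q[n]>m$, which proves the bound.
\end{proof}

Take $m=\lfloor\log\frac1{1-\lambda}\big/(4\log\frac2\mu)\rfloor$, with $\lambda$ close to $1$. Since $b\ge\mu/2$, we have $\varepsilon b^{-2m-1}\le\sqrt{1-\lambda}/\mu\to0$. Every window $w\le m/4$ thus leaves an average queue of at least $(\frac12-o(1))m$, which is of order $\log\frac1{1-\lambda}$.

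\end{document}
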